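# Certified thermodynamics of large-scale chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor networks can follow the full distribution of a stochastic reaction network, but the entropy production rate involves the logarithm of that distribution and cannot be contracted directly. The existing remedy replaces the Shannon entropy rate by the Rényi-2 rate, with no error bound. Here we enclose the true entropy production rate between two bounds that hold for every reversible mass-action network, volume and initial distribution. At fixed order $K$, both are computed in time polynomial in the number of species and the bond dimension. From a definite initial state, the lower bound has error $O(\Omega^{-K})$ at system size $\Omega$, and the enclosure shrinks faster than any prescribed power of $\Omega$ when $K$ is large enough. Arbitrary orders are also reached for distributions with several peaks, where the Rényi-2 substitution can fail. For definite initial states, we prove the previously unproved convergence of the Rényi-2 and Shannon rates, find the leading error, and give combinations of Rényi rates that cancel it to optimal order.

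---

Chemical systems that build structure or keep time pay for it in dissipated free energy. Stochastic thermodynamics measures this cost by the entropy production rate (EPR) [1,2]. In a macroscopic vessel the EPR follows from the rate equations [3,4], and for a few molecules it can be summed state by state. The regime in between is harder. The number of states is exponential in the number of species, and diffusion approximations are not thermodynamically consistent away from equilibrium [5].

Nicholson and García-Pintos [6] reached this regime by storing the solution of the chemical master equation as a matrix product state (MPS). Heat and chemical work then become simple contractions. The Shannon entropy rate does not, so they substituted the Rényi-2 rate. For a self-assembly model they observed that the two rates approach each other as the volume grows, and they noted that no general proof was known.

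The aim of this article is to obtain the EPR from an MPS with proven accuracy. We give upper and lower bounds that are valid at every volume and converge to any chosen order in the inverse volume. We also prove convergence of the Rényi-2 substitution for definite initial states and show that it can fail for mixed ones.

Several ingredients have precedents. Variational lower bounds on the EPR are used for inference from trajectories [7,8]. Writing a relative entropy as an integral of quadratic problems goes back to Kosaki [9] (see also [10]), and Bach derived spectral lower bounds on divergences from moment matrices [11]. Our lower bound applies that construction to reaction fluxes. The matching upper bound and the convergence rates are new, to our knowledge.

The large-volume analysis uses van Kampen's expansion [12,13], for which we prove the remainder estimates we need; see [14] for a stationary local limit theorem and [15] for a recent use of the Gaussian entropy. Entropy expansions for sums of independent variables are known [16,17]. Extrapolation from integer Rényi orders has been proposed with several fitting forms [18–20]. We determine the form dictated by the master equation and its error.

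Section I fixes the kinetic setting, Sec. II lists the contractions we use, and Sec. III recalls the thermodynamics. Section IV states the results, which are proved in the appendices.

## I. Chemical kinetics

Consider $L$ species and reversible reactions $r=\pm1,\dots,\pm N_r$. Reaction $r$ consumes $\eta^r\in\mathbb N^L$ and changes the populations $\mathbf n$ by $\nu^r=\eta^{-r}-\eta^r\ne0$. The system size is $\Omega=n_AV$, with $V$ the volume and $n_A$ Avogadro's constant. Chemostatted concentrations are fixed and absorbed into the rate constants $k_r>0$. The propensities are

$$a_r(\mathbf n)=k_r\,\Omega^{1-|\eta^r|}\prod_j\frac{n_j!}{(n_j-\eta_j^r)!}.\tag{1}$$

As in [6], populations are capped at $\mathcal M$, and $a_r$ is set to zero if the reaction would exceed the cap. The resulting box has $\mathcal N=(\mathcal M+1)^L$ states, and

$$\dot p_t(\mathbf n)=(Hp_t)(\mathbf n)=\sum_r\big[a_r(\mathbf n-\nu^r)p_t(\mathbf n-\nu^r)-a_r(\mathbf n)p_t(\mathbf n)\big].\tag{2}$$

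### Large volumes

The following assumptions enter only our statements about $\Omega\to\infty$.

A *one-peak start* is a definite state $\mathbf n_0=\Omega x_0+\xi$, with $x_0$ fixed and $\xi$ bounded. Entries of $x_0$ may vanish. We assume that the solution of $\dot x=\sum_r\nu^rk_rx^{\eta^r}$, $x(0)=x_0$, is strictly positive for $t>0$. This holds whenever every species can be produced from those with $x_{0j}>0$. An *$I$-peak start* is a mixture, with fixed positive weights, of $I$ such states with distinct $x_0$.

Estimates are uniform on either of two time windows, with $t_0>0$ fixed:

- $[t_0,T]$, for any finite $T>t_0$ up to which the rate equations have a solution;
- $[t_0,e^{c\Omega}]$, for some $c>0$, if each trajectory converges to a positive fixed point that is linearly stable within its stoichiometric class, and different peaks have different limits.

We take $\mathcal M=O(\Omega)$. The cap must either block no reaction from a reachable state, or exceed $\Omega\sup_{j,t}x_j(t)$ by a fixed multiple of $\Omega$.

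To remove conserved quantities, let the $d$ columns of $\Gamma$ be a basis of the lattice generated by the $\nu^r$. Write $\nu^r=\Gamma v_r$, $\mathbf n=\mathbf n_0+\Gamma m$ and $x(t)=x_0+\Gamma z(t)$. The $v_r$ generate $\mathbb Z^d$. With $\varepsilon=\Omega^{-1/2}$, the scaled fluctuation is $y=\varepsilon(m-\Omega z(t))$, and $Y_t$ denotes its random value. The linear-noise covariance solves

$$\dot{\mathsf C}=\mathsf A\mathsf C+\mathsf C\mathsf A^T+\mathsf B,\qquad \mathsf C(0)=0,\tag{3}$$

where $\mathsf A$ is the Jacobian of the rate equations in the variable $z$, and $\mathsf B=\sum_rk_rx^{\eta^r}v_rv_r^T$.

### Model system: self-assembly

After parallel channels are merged, the model of [6] has the kinetics

$$\mathrm M\rightleftharpoons\mathrm M^*,\qquad 2\mathrm M^*\rightleftharpoons\mathrm A_2^*,\qquad \mathrm A_2^*\rightleftharpoons\mathrm A_2 .\tag{4}$$

Its initial state $(\lfloor\Omega\rfloor,0,0,0)$ is a one-peak start with $d=3$, and mass conservation keeps the cap inactive. The network is reversible, has deficiency zero, and has no nonzero boundary fixed point. Such a network converges to a positive, linearly stable fixed point [21], so both time windows apply. The channels are kept separate when computing dissipation.

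## II. Tensor networks

An MPS of bond dimension $D$ writes the distribution as a product of matrices of size at most $D\times D$ [22],

$$p(\mathbf n)=C_1^{n_1}C_2^{n_2}\cdots C_L^{n_L}.\tag{5}$$

A *one-copy contraction* is a sum $\sum_{\mathbf n}p(\mathbf n)\prod_jh_j(n_j)$. A sweep along the chain evaluates it in $O(L\mathcal MD^2)$ operations. If the summand contains a fixed number $\alpha$ of possibly shifted copies of $p$, the sweep carries a tensor with $D^\alpha$ entries and costs $O(L\mathcal MD^{\alpha+1})$. Monomials and propensities have the required product form.

Our theorems concern the exact solution of Eq. (2), and costs refer to its MPS representation. Appendix A shows how a known truncation error widens the bounds.

## III. Stochastic thermodynamics of reaction networks

For $r>0$, define the forward flux, reverse flux and affinity

$$J_r^+(\mathbf n)=a_r(\mathbf n)p_t(\mathbf n),\qquad J_r^-(\mathbf n)=a_{-r}(\mathbf n+\nu^r)p_t(\mathbf n+\nu^r),\qquad \mathcal F_r=\ln\frac{J_r^+}{J_r^-}.\tag{6}$$

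For $t>0$ the two fluxes have the same support, and the EPR is

$$\dot\Sigma=\sum_{r>0}\sum_{\mathbf n}(J_r^+-J_r^-)\,\mathcal F_r .\tag{7}$$

Under local detailed balance, and in units with $k_BT=1$, it splits as [2,6]

$$\dot\Sigma=\dot S+\dot S_{\mathbf n}-\dot Q+\dot W_{\rm chem}.\tag{8}$$

Here $S=-\sum p\ln p$. The combinatorial entropy rate $\dot S_{\mathbf n}$, the heat flux $\dot Q$ and the chemical work rate $\dot W_{\rm chem}$ are sums of one-copy contractions.

The Rényi entropies are $S_\alpha=(1-\alpha)^{-1}\ln\sum p^\alpha$, with $S_1=S$. For integer $\alpha\geq2$, the rate $\dot S_\alpha$ requires $\alpha$ copies. The proxy $\dot\Sigma_2$ of [6] is Eq. (8) with $\dot S_2$ in place of $\dot S$.

## IV. Dissipation with proven accuracy

### A. Upper and lower bounds from tensor contractions

Fix an order $K\ge0$. For each $r>0$, form the moment matrices

$$(M_r^\pm)_{\gamma\gamma'}=\sum_{\mathbf n}\mathbf n^{\gamma+\gamma'}J_r^\pm(\mathbf n),\qquad |\gamma|,|\gamma'|\le K.\tag{9}$$

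Each entry is a one-copy contraction. The two matrices have the same kernel. Solve $M_r^+f=\lambda M_r^-f$ modulo that kernel. This gives eigenvalues $\lambda_{ri}>0$ and polynomials $f_{ri}$, normalized by $\sum_{\mathbf n}J_r^-f_{ri}f_{rj}=\delta_{ij}$. With $c_{ri}=\sum_{\mathbf n}J_r^-f_{ri}$, define

$$\dot\Sigma^{(K)}=\sum_{r>0}\sum_i c_{ri}^2\,(\lambda_{ri}-1)\ln\lambda_{ri}.\tag{10}$$

At $K=0$ this is the familiar EPR of the mean fluxes.

The upper bound uses the residuals

$$\rho_{r,s}=\sum_i\frac{c_{ri}f_{ri}\,(J_r^+-\lambda_{ri}J_r^-)}{s\lambda_{ri}+1-s},\qquad 0\le s\le1.\tag{11}$$

Choose any positive product weight $q(\mathbf n)=\prod_jq_j(n_j)$, and let $\bar q$ be an upper bound on its sum over reachable states. Set

$$\Delta^{(K)}=2\mathcal F_*\sum_{r>0}\max_{0\le s\le1}\Big[\bar q\sum_{\mathbf n}\frac{\rho_{r,s}^2}{q}\Big]^{1/2},\tag{12}$$

$$\mathcal F_*=\ln\frac{1+3\Lambda t+\mathcal N\ln\!\big(1+\mathcal N/(a_{\min}t)\big)}{a_{\min}t}.\tag{13}$$

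Here $\Lambda=\sum_r\max_{\mathbf n}a_r$, and $a_{\min}$ is the smallest nonzero propensity. The bracket in Eq. (12) is an explicit rational function of $s$ whose coefficients come from two-copy contractions.

**Theorem 1.** *For every initial distribution, every $\Omega$ and every $t>0$,*

$$0\le\dot\Sigma^{(0)}\le\dots\le\dot\Sigma^{(K)}\le\dot\Sigma\le\dot\Sigma^{(K)}+\Delta^{(K)}.\tag{14}$$

*For $K\ge L\mathcal M$, both bounds equal $\dot\Sigma$.*

At fixed $K$ there are $O(L^{2K})$ distinct moments per reaction. The lower bound therefore costs $O(L^{2K+1}\mathcal MD^2+L^{3K})$ per reaction. The upper bound needs the same work with $D^3$ in place of $D^2$, followed by a maximization in one variable.

For large volumes, choose $d$ species whose populations determine the state within a stoichiometric class. For these species take

$$q_j(n_j)=\sum_{i=1}^I\Big[1+\frac{(n_j-\Omega x^i_j(t))^2}{\Omega}\Big]^{-1},\tag{15}$$

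where $x^i$ is the trajectory of peak $i$. Put $q_j=1$ for the other species. We may then use $\bar q=I\prod_j\sum_{n_j}q_j$, with the product over the chosen species.

**Theorem 2.** *For an $I$-peak start, an integer $k\ge0$ and any fixed $K\ge I(k+1)-1$,*

$$\dot\Sigma-\dot\Sigma^{(K)}=O(\Omega^{-k}),\qquad \Delta^{(K)}=O\big(\Omega^{(1-k)/2}\ln\Omega\big).\tag{16}$$

*In particular, a one-peak start allows $k=K$.*

These are absolute errors, whereas $\dot\Sigma$ is of order $\Omega$ away from equilibrium. By Eq. (8), the same bounds and errors transfer to $\dot S$.

### B. Convergence of the Rényi rates

**Theorem 3.** *For a one-peak start there are polynomials $P_k(u,t)$, of degree at most $k$ in $u$, such that for every fixed $\alpha>0$ and $K\ge0$,*

$$S_\alpha=\tfrac12\ln\det(2\pi\Omega\mathsf C)+\frac d2\,\frac{\ln\alpha}{\alpha-1}+\sum_{k=1}^K\frac{P_k(1/\alpha,t)}{\Omega^k}+O(\Omega^{-K-1}).\tag{17}$$

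*At $\alpha=1$ the second term is $d/2$. The coefficients of $P_k$ are bounded and may depend on $\xi$. The expansion can be differentiated in time with the same order of error.*

All Rényi rates, including the Shannon rate, therefore have a common limit:

$$\dot S_\alpha=\operatorname{tr}\mathsf A+\tfrac12\operatorname{tr}(\mathsf B\mathsf C^{-1})+O(\Omega^{-1}).\tag{18}$$

This proves the convergence observed in [6].

The leading error is explicit. Let $\varepsilon\kappa_{abc}$ and $\varepsilon^2\kappa_{abcd}$ be the leading terms of the third and fourth cumulants of $\mathsf C^{-1/2}Y_t$. Appendix D shows that

$$\dot\Sigma_2-\dot\Sigma=\frac1\Omega\frac{d}{dt}\Big[\frac1{12}\sum_{abc}\kappa_{abc}^2-\frac1{16}\sum_{ab}\kappa_{aabb}\Big]+O(\Omega^{-2}).\tag{19}$$

The integrated proxy does not converge to the integrated EPR. Since $S$ and $S_2$ both start at zero, Eq. (17) gives

$$\int_0^t(\dot\Sigma-\dot\Sigma_2)\,dt'=\frac d2(1-\ln2)+O(\Omega^{-1}).\tag{20}$$

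This offset is acquired at very short times. For the self-assembly model it is $\tfrac32(1-\ln2)$.

The degree bound in Theorem 3 lets us cancel errors without knowing their coefficients.

**Corollary.** *For a one-peak start,*

$$\sum_{\alpha=2}^{K+2}(-1)^\alpha\alpha^K\binom{K+1}{\alpha-1}\dot S_\alpha=\dot S+O(\Omega^{-K-1}).\tag{21}$$

*No linear combination of $K+1$ Rényi rates, with fixed weights and fixed orders different from $1$, has error $o(\Omega^{-K-1})$ for all networks.*

For example, $4\dot S_2-3\dot S_3$ has error $O(\Omega^{-2})$, and $12\dot S_2-27\dot S_3+16\dot S_4$ has error $O(\Omega^{-3})$.

The restriction to one peak cannot be dropped. Take $\emptyset\rightleftharpoons\mathrm X$ with unit rate constants, started from $n=0$ or $n=\lfloor\Omega\rfloor$ with equal probability. For every $t>0$,

$$\lim_{\Omega\to\infty}(\dot\Sigma_2-\dot\Sigma)=\frac1{4(e^t+1)}\,\frac{\sqrt{1+e^{-t}}-1}{\sqrt{1+e^{-t}}+1}>0.\tag{22}$$

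In the same example, Theorem 2 gives $\dot\Sigma-\dot\Sigma^{(3)}=O(\Omega^{-1})$. The table compares the methods.

| Method | Copies of the MPS | Guarantee at any volume | Error, one peak | Error, two peaks |
|---|---|---|---|---|
| $\dot\Sigma_2$ of [6] | 2 | none known | $O(\Omega^{-1})$ | need not vanish |
| Eq. (21) | $K+2$ | none known | $O(\Omega^{-K-1})$ | no guarantee |
| $\dot\Sigma^{(K)}$, $K\geq1$ | 1 | lower bound, within $\Delta^{(K)}$ | $O(\Omega^{-K})$ | $O(\Omega^{-\lfloor(K-1)/2\rfloor})$ |

### C. Thermodynamic efficiency

The free-energy rate is $\dot G=\dot W_{\rm chem}-\dot\Sigma$. Theorem 1 certifies its sign whenever $\dot W_{\rm chem}$ lies outside the interval $[\dot\Sigma^{(K)},\dot\Sigma^{(K)}+\Delta^{(K)}]$. In each operating regime of [6], the efficiency is monotone in $\dot\Sigma$:

- For $\dot G\ge0$, $\eta_{\dot G^+}=1-\dot\Sigma/\dot W_{\rm chem}$ is decreasing.
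- For $\dot G<0<\dot W_{\rm chem}$, $\eta_{\dot\Sigma}=1-\dot W_{\rm chem}/\dot\Sigma$ is increasing.
- For $\dot W_{\rm chem}<0$, $\eta_{\dot G^-}=\dot W_{\rm chem}/(\dot W_{\rm chem}-\dot\Sigma)$ is decreasing.

Inserting the two endpoints thus encloses each efficiency. For a one-peak start, using $\dot\Sigma^{(K)}$ gives an error $O(\Omega^{-K-1})$ wherever the denominator is of order $\Omega$.

## V. Discussion

The logarithm in the EPR does not require an uncontrolled approximation. Flux moments give a lower bound, and a residual norm certifies how far below the truth it lies. At large volume both become accurate to any prescribed order. The Rényi-2 rate is correct to first order for a definite initial state, but it misses a constant in the total dissipation and can fail for mixtures.

The results have limits. We do not bound the bond dimension or the error of a time-evolution algorithm, and we report no numerical tests. The constants in Theorems 2 and 3 depend on the network and are not claimed to be uniform in $L$. Those theorems also exclude the first instants of the evolution, species that remain at low copy number, and escape from unstable states on times of order $\ln\Omega$. Theorem 1 holds in all these cases, but the order $K$ needed for a narrow enclosure there remains open.

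## Appendix A: Bounds at finite volume

We prove Theorem 1 one reaction at a time and drop the index $r$ where possible.

**The affinity is bounded.** The matrix $\Pi=1+H/\Lambda$ is stochastic, and

$$p_t=\sum_{\ell\ge0}\pi_\ell\,\Pi^\ell p_0,\qquad \pi_\ell=e^{-\Lambda t}\frac{(\Lambda t)^\ell}{\ell!}.\tag{A1}$$

First let $p_0$ be a point mass and let $\mathbf n$ be reachable. Let $\bar\ell$ be the mean of $\ell$ under the probabilities $\pi_\ell(\Pi^\ell p_0)(\mathbf n)/p_t(\mathbf n)$. Keeping only paths whose last step is reaction $r$, and applying Jensen's inequality, gives

$$p_t(\mathbf n+\nu^r)\ge a_r(\mathbf n)\,t\sum_\ell\frac{\pi_\ell(\Pi^\ell p_0)(\mathbf n)}{\ell+1}\ge\frac{t\,J^+(\mathbf n)}{1+\bar\ell}.$$

A second use of Jensen's inequality gives $e^{\bar\ell}\le\sum_\ell\pi_\ell e^\ell/p_t(\mathbf n)$, so $\bar\ell\le(e-1)\Lambda t-\ln p_t(\mathbf n)$.

Some path of length $\ell<\mathcal N$ reaches $\mathbf n$. Hence $p_t(\mathbf n)\ge e^{-\Lambda t}(a_{\min}t)^\ell/\ell!$, and

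$$-\ln p_t(\mathbf n)\le\Lambda t+\mathcal N\ln\big(1+\mathcal N/(a_{\min}t)\big).$$

Together these inequalities give $J^+\le e^{\mathcal F_*}J^-$. This is linear in $p_0$, so it holds for every initial distribution. Exchanging $r$ and $-r$ yields

$$|\mathcal F|\le\mathcal F_*.\tag{A2}$$

**Lower bound.** Put

$$J^s=sJ^++(1-s)J^-,\qquad \psi_s(u)=\frac{e^u-1}{se^u+1-s}.$$

Then $J^s\psi_s(\mathcal F)=J^+-J^-$ and $\int_0^1\psi_s(u)\,ds=u$. With $\|f\|_s^2=\sum J^sf^2$, the contribution of the reaction to the EPR is

$$\dot\Sigma_r=\int_0^1\|\psi_s(\mathcal F)\|_s^2\,ds.$$

Let $f_s$ be the orthogonal projection of $\psi_s(\mathcal F)$, in this norm, onto polynomials of degree at most $K$. The $f_i$ are orthogonal for every $s$, with $\|f_i\|_s^2=s\lambda_i+1-s$. On the support of the fluxes $1=\sum_ic_if_i$, so $\sum f_i(J^+-J^-)=c_i(\lambda_i-1)$. Therefore

$$f_s=\sum_i\frac{c_i(\lambda_i-1)}{s\lambda_i+1-s}f_i,\qquad \int_0^1\|f_s\|_s^2\,ds=\sum_ic_i^2(\lambda_i-1)\ln\lambda_i .$$

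Pythagoras' theorem now gives

$$\dot\Sigma_r-\dot\Sigma_r^{(K)}=\int_0^1\mathcal E_s\,ds,\qquad \mathcal E_s=\min_{\deg f\le K}\|\psi_s(\mathcal F)-f\|_s^2.\tag{A3}$$

This proves the lower bounds and their monotonicity. Polynomials of degree $L\mathcal M$ interpolate every function on the box, so the projection is exact at that order.

**Upper bound.** Substituting $f_s$ and $1=\sum_ic_if_i$ shows that Eq. (11) equals

$$\rho_s=J^+-J^--J^sf_s=J^s\,[\psi_s(\mathcal F)-f_s].$$

By orthogonality, $\mathcal E_s=\sum\rho_s\psi_s(\mathcal F)$. The function $\psi_s$ is increasing and vanishes at zero. Equation (A2) then gives $|\psi_s(\mathcal F)|\le\psi_s(\mathcal F_*)-\psi_s(-\mathcal F_*)$, whose integral over $s$ is $2\mathcal F_*$. Thus

$$\int_0^1\mathcal E_s\,ds\le2\mathcal F_*\max_s\|\rho_s\|_1 ,$$

where $\|\rho\|_1=\sum|\rho|$. Finally, $\|\rho_s\|_1^2\le\bar q\sum\rho_s^2/q$ by Cauchy–Schwarz. ∎

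**Approximate states.** For arbitrary trial functions $f_s$, expanding $\|\psi_s(\mathcal F)-f_s\|_s^2\geq0$ and repeating the last estimate give

$$\int_0^1\!\sum\big[2f_s(J^+\!-J^-)-f_s^2J^s\big]ds\le\dot\Sigma_r\le\int_0^1\!\sum f_s(J^+\!-J^-)\,ds+2\mathcal F_*\max_s\|J^+\!-J^-\!-f_sJ^s\|_1 .$$

Suppose $|f_s|\le F$ on the box, and evaluate both sides with an MPS $\tilde p$ satisfying $\sum|\tilde p-p_t|\le\delta$. Each flux changes by at most $\Lambda\delta$ in $\ell^1$. The left side therefore moves by at most $\Lambda\delta(4F+F^2)$, and the right side by at most $2\Lambda\delta[F+\mathcal F_*(2+F)]$. Positivity of $\tilde p$ is not needed.

## Appendix B: The distribution at large volume

Below, $c$ and $C$ are positive constants independent of $\Omega$ and $t$, and $\langle y\rangle=1+|y|$. Let $g$ be the centered Gaussian density with covariance $\mathsf C(t)$.

**Lemma.** *For a one-peak start, $\Pr(|Y_t|>u)\le Ce^{-cu^2}$. There are also polynomials $U_j(y,t)$, $j\geq1$, of degree at most $j+2$ and parity $(-1)^j$ in $y$, with the following property. Define $R_j$ by the formal identity $\sum_{j\geq0}\varepsilon^jR_j=e^U$, where $U=\sum_{j\geq1}\varepsilon^jU_j$. Then for every $N$,*

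$$p_t(m)=\varepsilon^d\Big[g(y)\sum_{j<N}\varepsilon^jR_j(y,t)+O(\varepsilon^N)\Big]\tag{B1}$$

*uniformly in $m\in\mathbb Z^d$ and on the time window. The coefficients of $U_j$ and their time derivatives are bounded there.*

Set $T=\infty$ for the second window. The propagator $\Phi$ of $\dot y=\mathsf Ay$ satisfies

$$\|\Phi(t,s)\|\le Ce^{-c(t-s)},\qquad 0\le s\le t\le T.\tag{B2}$$

For finite $T$ this is trivial. For $T=\infty$ it holds because $\mathsf A(t)$ tends to a stable matrix. Since $\mathsf B\ge c$ for $t\ge t_0/2$, we have $c\le\mathsf C\le C$ on the window.

An unblocked propensity equals $\Omega w_r(m/\Omega;\varepsilon^2)$, where

$$w_r(z;h)=k_r\prod_j\prod_{l=0}^{\eta^r_j-1}\big[x_{0j}+(\Gamma z)_j+h(\xi_j-l)\big].$$

**Step 1: concentration.** Define

$$\mathsf P(t)=\int_t^T\Phi(s,t)^T\Phi(s,t)\,ds+\Phi(T,t)^T\Phi(T,t),$$

omitting the last term if $T=\infty$. Then $c\le\mathsf P\le C$ and $\dot{\mathsf P}+\mathsf A^T\mathsf P+\mathsf P\mathsf A=-1$.

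Let $\mathcal V=Y^T\mathsf PY$, and let $\tau$ be the first time that $\varepsilon|Y_t|>\delta$. For small $\delta$, the cap is inactive before $\tau$. There the space-time generator $\mathcal G$ satisfies

$$\mathcal G\mathcal V=-|Y|^2+O(\varepsilon|Y|^3+1),$$

and $\mathcal V$ makes jumps of size $O(\varepsilon\langle Y\rangle)$ at rate $O(\Omega)$. For small $b$ and $\delta$, it follows that

$$\mathcal Ge^{b\mathcal V}\le be^{b\mathcal V}\big[-(1-C\delta-Cb)|Y|^2+C\big]\le C-ce^{b\mathcal V}.$$

Dynkin's formula, applied to $e^{b\mathcal V}$ and to $e^{ct+b\mathcal V}$, gives

$$\Pr(\tau\le t)\le C(1+t)e^{-c\Omega},\qquad \mathbb E[e^{b\mathcal V_t};\,t<\tau]\le C.$$

Choose the exponent of the second window small enough that the first bound stays exponentially small. Since $|Y_t|\le C\sqrt\Omega$ always, the tail bound follows. In particular, all moments of $Y_t$ are bounded from time zero to the end of the window.

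**Step 2: the formal series.** Put $\zeta=i\theta$ and $\phi(\theta,t)=\mathbb Ee^{\zeta\cdot Y_t}$. Apart from a term due to the cap, $\partial_t\phi=\mathcal L\phi$, where

$$\mathcal L=\varepsilon^{-2}\sum_r(e^{\varepsilon\zeta\cdot v_r}-1)\,w_r(z+\varepsilon\partial_\zeta;\varepsilon^2)-\varepsilon^{-1}\zeta\cdot\dot z=\sum_{j\ge0}\varepsilon^j\mathcal L_j .$$

Here $\mathcal L_0=\zeta\cdot\mathsf A\partial_\zeta+\frac12\zeta^T\mathsf B\zeta$. Each $\mathcal L_j$ is a finite sum of terms $\zeta^\gamma\partial_\zeta^{\gamma'}$ with $1\le|\gamma|\le j+2$.

Seek a formal solution $e^\Theta$, with $\Theta=\sum_{j\ge0}\varepsilon^j\Theta_j$ vanishing at $t=0$. It must satisfy

$$\varepsilon^2\partial_t\Theta=\sum_r(e^{\varepsilon\zeta\cdot v_r}-1)\,w_r(z+\varepsilon\nabla\Theta+\varepsilon\partial_\zeta;\varepsilon^2)\,1-\varepsilon\zeta\cdot\dot z.\tag{B3}$$

This gives $\Theta_0=\frac12\zeta^T\mathsf C\zeta$ and $\partial_t\Theta_j=\zeta\cdot\mathsf A\nabla\Theta_j+G_j$. The source $G_j$ depends only on $\Theta_0,\dots,\Theta_{j-1}$ and vanishes at $\zeta=0$. Hence

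$$\Theta_j(\zeta,t)=\int_0^tG_j(\Phi(t,s)^T\zeta,s)\,ds .$$

Let $\mathcal R$ be the ring of formal series in $\varepsilon\zeta$ and $\varepsilon^2$. It is closed under $\varepsilon\partial_\zeta$, and $\varepsilon^2\Theta\in\mathcal R$ implies $\varepsilon\nabla\Theta\in\mathcal R$. Induction in Eq. (B3) therefore gives $\varepsilon^2\Theta\in\mathcal R$. Equivalently, $\Theta_j$ is a polynomial of degree at most $j+2$ and parity $(-1)^j$. Its coefficients are bounded by Eq. (B2), and their differential equations bound their time derivatives. Write $e^\Theta=\sum_j\varepsilon^j\phi_j$.

**Step 3: the remainder.** Let $\mathcal B_l$ be the class of functions of $\theta$ each of whose derivatives is $O(\langle\theta\rangle^l)$, uniformly in $\Omega$ and $t$. Write $\theta\mathcal B_l$ for sums $\sum_a\theta_aG_a$ with $G_a\in\mathcal B_l$.

The solution of $\partial_tu=\mathcal L_0u+G$ with $u(0)=0$ is

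$$u(\theta,t)=\int_0^te^{-\theta^T\mathsf C_{t,s}\theta/2}\,G(\Phi(t,s)^T\theta,s)\,ds,$$

where $\mathsf C_{t,s}$ solves Eq. (3) from zero at time $s$. This matrix is bounded and positive semidefinite, so the Gaussian factor lies in $\mathcal B_0$. If $G\in\theta\mathcal B_{l-1}$, the explicit factor $\Phi^T\theta$ makes the integral converge uniformly by Eq. (B2), and $u\in\mathcal B_l$.

We claim that $u_N=\varepsilon^{-N}(\phi-\sum_{j<N}\varepsilon^j\phi_j)$ lies in $\mathcal B_{3N}$. For $N=0$ this is the moment bound. For $N\ge1$,

$$\partial_tu_N=\mathcal L_0u_N+\sum_{j=1}^{N-1}\mathcal L_ju_{N-j}+\varepsilon^{-N}\Big(\mathcal L-\sum_{j<N}\varepsilon^j\mathcal L_j\Big)\phi+\varepsilon^{-N}(\text{cap term}).$$

By induction, the first sum lies in $\theta\mathcal B_{3N-1}$. Taylor's theorem places the next term in $\theta\mathcal B_{N+1}$. The cap term carries the factors $e^{i\varepsilon\theta\cdot v_r}-1$ and arises only on the event $\tau\le t$, so it is exponentially small in $\theta\mathcal B_0$. The claim follows:

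$$\Big|\phi-\sum_{j<N}\varepsilon^j\phi_j\Big|\le C\varepsilon^N\langle\theta\rangle^{3N}.\tag{B4}$$

**Step 4: high frequencies.** Fix $t$ in the window. On $[t-t_0/2,t]$ the trajectory stays in a compact subset of the open orthant that does not depend on $t$. Modify each $w_r$ outside a neighborhood of this set so that it is bounded above and below by positive constants and has bounded derivatives.

Let $f$ be the law of the modified process on $\mathbb Z^d$, started from $p_{t-t_0/2}$. Denote its rates by $\tilde a_r$ and its generator by $\tilde H$. For small $\delta$ the two processes can be coupled until $\tau$. At time $t$, therefore, $\sum|f-p_t|=O(e^{-c\Omega})$.

Write $\nabla_vf(m)=f(m+v)-f(m)$. Since $\tilde a_r\ge c\Omega$, $\nabla_v\tilde a_r=O(1)$, and the $v_r$ generate $\mathbb Z^d$,

$$2\langle f,\tilde Hf\rangle=\sum_{r,m}\tilde a_r\big[\nabla_{v_r}(f^2)-(\nabla_{v_r}f)^2\big]\le C\|f\|^2-c\Omega\sum_a\|\nabla_{e_a}f\|^2$$

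in the $\ell^2$ norm. Let $E_l=\Omega^l\sum_{|\gamma|=l}\|\nabla^\gamma f\|^2$. Apply the inequality to $\nabla^\gamma f$, and use the discrete Leibniz rule with $\nabla^{\gamma'}\tilde a_r=O(\Omega^{1-|\gamma'|})$. One summation by parts in the commutator gives

$$\dot E_l\le-cE_{l+1}+CE_l+CE_{l+1}^{1/2}\sum_{j=1}^l\Omega^{(1-j)/2}E_{l-j}^{1/2}\le-c'E_{l+1}+C\sum_{j\le l}E_j .$$

Let $\sigma$ be the elapsed time. For small $b$, the sum $\sum_{j\le l}(b\sigma)^jE_j$ has derivative at most $C$ times itself, because the terms from differentiating $\sigma^j$ are absorbed by the negative terms. It starts at $E_0\le1$. Hence $E_l\le C_l$ at $\sigma=t_0/2$.

By Plancherel's theorem and Cauchy–Schwarz, the integral of $|\hat f|$ over wave vectors in $[-\pi,\pi]^d$ longer than $\varepsilon^{5/6}$ is $O(\varepsilon^{l/6})$ for every $l$. The same then holds for $p_t$.

**Step 5: inversion.** In the Fourier inversion formula for $p_t(m)$, the wave vector is $\varepsilon\theta$. Use Step 4 for $|\theta|>\varepsilon^{-1/6}$. For smaller $|\theta|$, the error in Eq. (B4) is $O(\varepsilon^{N/2})$. The $\phi_j$ have Gaussian tails. Taking more terms than needed and discarding the surplus proves Eq. (B1), with $gR_j$ the inverse transform of $\phi_j$.

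For a polynomial $h$, the inverse transform of $h(\zeta)e^{\Theta_0}$ is

$$h(-\nabla)g(y)=g(y)\,\mathbb E\,h(\mathsf C^{-1}y+i\mathcal Z),$$

where $\mathcal Z$ is a centered Gaussian with covariance $\mathsf C^{-1}$. Thus

$$U(y)=\ln\mathbb E\exp\sum_{j\ge1}\varepsilon^j\Theta_j(\mathsf C^{-1}y+i\mathcal Z).\tag{B5}$$

We expand this using the *diagram formula* [23]: the joint cumulant of $v$ monomials in a centered Gaussian vector is the sum over those complete pairings of their factors that connect all $v$ monomials. Such a pairing has $e\ge v-1$ pairs.

At order $\varepsilon^j$, the $v$ monomials have total degree at most $j+2v$, with the parity of $j$. The degree left in $y$ after pairing is at most $j+2v-2e\le j+2$, with the same parity. ∎

## Appendix C: Convergence of the bounds

We prove Theorem 2 by showing that $\mathcal E_s=O(\Omega^{-k})$ uniformly in $s$. We have $\Lambda=O(\Omega)$, and both $\mathcal N$ and $1/a_{\min}$ are polynomially bounded. Hence $\mathcal F_*=O(\ln\Omega)$ for $t\ge t_0$.

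**Near one peak.** Call the lattice points of a peak with $|y|^2\le A\ln\Omega$ its *core*. The constant $A$ is chosen below. Distinct solutions of the rate equations never meet, so the peak concentrations stay uniformly separated on the window. Other peaks thus contribute $O(e^{-c\Omega})$ in the core.

In the core $g\ge c\,\Omega^{-CA}$. Equation (B1), with $N$ large, therefore gives

$$\ln p_t=\text{const}-\tfrac12y^T\mathsf C^{-1}y+\sum_{j=1}^{k+1}\varepsilon^jU_j(y)+O(\varepsilon^{k+1}),$$

both there and at neighboring states.

By the Lemma, the nonconstant terms are $\varepsilon^{-2}$ times a polynomial in $\varepsilon y$ and $\varepsilon^2$ with bounded coefficients. A reaction shifts $\varepsilon y$ by $\varepsilon^2v_r$, so the change of these terms is itself such a polynomial. The logarithm of the ratio of propensities is smooth in $\varepsilon y$, because $x(t)$ is bounded away from zero. Consequently

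$$\mathcal F=h(\varepsilon y)+O(\varepsilon^{k+1}),$$

where $h$ and its derivatives are uniformly bounded near the origin.

Let $f_s^i$ be the Taylor polynomial of $\psi_s\circ h$ of degree $k$ for peak $i$. In the core,

$$|\psi_s(\mathcal F)-f^i_s|\le C\varepsilon^{k+1}\langle y\rangle^{k+1},\tag{C1}$$

uniformly for $s\in[0,1]$. Using a left inverse of $\Gamma$, regard $f_s^i$ as a polynomial with bounded coefficients in $x=\mathbf n/\Omega$, centered at $\hat x^i=x^i(t)+\xi^i/\Omega$.

**Joining the peaks.** Define

$$\chi_i(x)=\prod_{j\ne i}\Big[\frac{(x-\hat x^j)\cdot(\hat x^i-\hat x^j)}{|\hat x^i-\hat x^j|^2}\Big]^{k+1},\qquad f=\sum_i\chi_i\,T_i[f_s^i/\chi_i],$$

where $T_i$ takes the Taylor polynomial of degree $k$ at $\hat x^i$. Then $f$ has bounded coefficients and degree at most $I(k+1)-1\le K$. It agrees with $f_s^i$ to order $k$ at $\hat x^i$, so it satisfies Eq. (C1) in every core.

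**The two errors.** Use $f$ as the trial polynomial in Eq. (A3). By the moment bounds, the cores contribute $O(\Omega\,\varepsilon^{2k+2})=O(\Omega^{-k})$.

Outside the cores, the total weight $J^s$ is $O(\Omega^{1-cA})$ by the tail bound. There $f=O(1)$ and $|\psi_s(\mathcal F)|\le e^{\mathcal F_*}\le\Omega^C$, with exponents independent of $A$. For large $A$ this region also contributes $O(\Omega^{-k})$. This proves the first estimate in Eq. (16).

For the second, Eq. (15) gives $\bar q=O(\varepsilon^{-d})$ and $1/q\le C\langle y\rangle^{2d}$ in the coordinates of any peak. Since $|y|\le C/\varepsilon$, Eq. (B1) with $N=2d$ bounds the distribution of that peak by $C\varepsilon^d\langle y\rangle^{-2d}$. Hence $J^s/q\le C\Omega\varepsilon^d$, and

$$\bar q\sum\frac{\rho_s^2}{q}\le\bar q\,\max\frac{J^s}{q}\;\mathcal E_s=O(\Omega^{1-k}).$$

Inserting this in Eq. (12) completes the proof. ∎

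## Appendix D: Rényi entropies and their rates

**Expansion of the entropies.** On $[0,1]$, the functions $p^\alpha$ and $p\ln p$ are Hölder continuous. The box has polynomially many states. We may therefore replace $p_t$ by a sufficiently long truncation of Eq. (B1), and discard $|y|>\varepsilon^{-1/6}$, at a cost below any prescribed power of $\varepsilon$.

In the remaining region $\varepsilon\langle y\rangle^3\to0$, and $|R_j|\le C\langle y\rangle^{3j}$. Powers and logarithms of $\sum\varepsilon^jR_j$ can thus be Taylor expanded, with remainder $O(\varepsilon^N\langle y\rangle^{3N})$ after $N$ terms. By Poisson summation, the lattice sum of a Gaussian times a polynomial equals $\varepsilon^{-d}$ times its integral, up to an error smaller than every power of $\varepsilon$. So $Z_\alpha=\sum p^\alpha$ has the asymptotic series

$$Z_\alpha\sim\det(2\pi\Omega\mathsf C)^{(1-\alpha)/2}\,\alpha^{-d/2}\;\mathbb E\exp\big[\alpha U(\mathcal Z/\sqrt\alpha)\big],\tag{D1}$$

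where $\mathcal Z$ now has covariance $\mathsf C$. The same argument shows that the series for $S$ is, term by term, $-\partial_\alpha$ of Eq. (D1) at $\alpha=1$.

**Dependence on $\alpha$.** Apply the diagram formula to the logarithm of the expectation in Eq. (D1). A term of order $\varepsilon^j$ with $v$ monomials and $e$ pairs is proportional to $\alpha^{v-e}$. Parity forces $j=2k$. Connectedness gives $v-e\le1$, and the degree bound $2e\le2k+2v$ gives $v-e\ge-k$.

The coefficient $F_k(\alpha)$ of $\Omega^{-k}$ is therefore a linear combination of $\alpha^{-k},\dots,\alpha^0,\alpha$. Since $Z_1=1$, we have $F_k(1)=0$. It follows that $P_k=F_k/(1-\alpha)$ is a polynomial of degree at most $k$ in $1/\alpha$. Its value at $\alpha=1$ is $-F_k'(1)$, which is the Shannon coefficient. This proves Eq. (17).

**Time derivatives.** In Eq. (A1),

$$\dot\pi_\ell/\pi_\ell=\ell/t-\Lambda,\qquad \ddot\pi_\ell/\pi_\ell=(\ell/t-\Lambda)^2-\ell/t^2 .$$

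For $t\ge t_0$ and any finite $l$, their $L^l(\pi)$ norms are $O(\Omega)$ and $O(\Omega^2)$. Hölder's inequality gives, at every state and for any initial distribution,

$$|\dot p|\le C_l\,\Omega\,p^{1-1/l},\qquad|\ddot p|\le C_l\,\Omega^2p^{1-1/l}.$$

Take $l\ge\max(2,2/\alpha)$. Each state then contributes $O(\Omega^2)$ to $\dot Z_\alpha$, $\ddot Z_\alpha$ and $\ddot S$. Also $Z_\alpha\ge\min(1,\mathcal N^{1-\alpha})$. Hence $|\ddot S_\alpha|\le C\Omega^{b}$ for some fixed $b$.

Let $\mathcal D$ be the remainder in Eq. (17) after $N$ terms, with $N$ large. Taylor's theorem gives $|\dot{\mathcal D}|\le2h^{-1}\sup|\mathcal D|+h\sup|\ddot{\mathcal D}|$ for all small $h>0$. Choosing $h=\Omega^{-(N+1+b)/2}$ gives $\dot{\mathcal D}=O(\Omega^{(b-N-1)/2})$. For $N$ large enough this is $O(\Omega^{-K-1})$, as are the derivatives of the terms with $K<k\le N$. This completes the proof of Theorem 3. ∎

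**The first coefficient.** Work in coordinates where $\mathsf C=1$ at the given time, and sum over repeated indices. By Eq. (B5), the parts of $U_1$ and $U_2$ of highest degree are

$$\bar U_1=\tfrac16\kappa_{abc}y_ay_by_c,\qquad \bar U_2=\big(\tfrac1{24}\kappa_{abcd}-\tfrac18\kappa_{abe}\kappa_{cde}\big)y_ay_by_cy_d .$$

The coefficient of $u$ in $P_1$ equals the coefficient of $1/\alpha$ in $F_1$, namely

$$\mathbb E\bar U_2+\tfrac12\mathbb E\bar U_1^2=\tfrac18\kappa_{aabb}-\tfrac18(\kappa_{aac}\kappa_{bbc}+2\kappa_{abc}\kappa_{abc})+\tfrac1{72}(9\kappa_{aac}\kappa_{bbc}+6\kappa_{abc}\kappa_{abc}).$$

This simplifies to $\frac18\kappa_{aabb}-\frac16\kappa_{abc}\kappa_{abc}$. Multiplying by $\frac12-1$ and differentiating gives Eq. (19). For $d=1$ the coefficient agrees with the one found for independent sums in [17].

**Proof of the Corollary.** Interpolate at the nodes $u=1/\alpha$, $\alpha=2,\dots,K+2$, and evaluate at $u=1$. The Lagrange weights are

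$$\prod_{\alpha'\ne\alpha}\frac{1-1/\alpha'}{1/\alpha-1/\alpha'}=(-1)^\alpha\alpha^K\binom{K+1}{\alpha-1}.$$

They are exact on polynomials of degree at most $K$, so Theorem 3 gives Eq. (21).

For optimality, set $P_0=\frac12\ln\det\mathsf C$. It suffices to find a network and a time at which $\dot P_k$ has degree exactly $k$ for all $0\le k\le K+1$. A combination with error $o(\Omega^{-K-1})$ would then be exact on all polynomials of degree at most $K+1$. This is impossible, because $\prod_i(u-1/\alpha_i)$ vanishes at its $K+1$ nodes but not at $u=1$.

Consider the reactions $\emptyset\to j\mathrm X$, $j=1,\dots,2K+3$, started from zero. Put $\mu_l=\sum_jk_jj^l$. Then $\Theta_j=t\mu_{j+2}\zeta^{j+2}/(j+2)!$. The formal entropy series depends only on $\Omega t$, so $P_k\propto t^{-k}$ for $k\geq1$, and $\dot P_0=1/(2t)$.

The coefficient of $u^k$ in $P_k$ is a rational function of $\mu_2,\dots,\mu_{2k+2}$. It contains $\mu_{2k+2}$ only through the single-monomial term

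$$\frac{(2k+1)!!}{(2k+2)!}\,\frac{\mu_{2k+2}}{t^k\mu_2^{k+1}},$$

so it is not identically zero. By the Vandermonde determinant, $(\mu_2,\dots,\mu_{2K+4})$ ranges over an open set as the $k_j$ vary. We can therefore make all these coefficients nonzero at once. The formal coefficients and their time derivatives depend continuously on the rate constants, so they stay nonzero when sufficiently slow reverse reactions are added. ∎

**Derivation of Eq. (22).** The two components have $\mathsf C_0=1-e^{-t}$ and $\mathsf C_1=1-e^{-2t}$. Their overlap is exponentially small by the Lemma. Up to errors smaller than every power of $1/\Omega$,

$$S=\ln2+\tfrac12\big(S^{[0]}+S^{[1]}\big),\qquad e^{-S_2}=\tfrac14\big(e^{-S_2^{[0]}}+e^{-S_2^{[1]}}\big),$$

where the superscript labels the component. The second-derivative bound above allows both relations to be differentiated.

In the limit, the Shannon rate averages the two rates $\dot{\mathsf C}_i/(2\mathsf C_i)$ with equal weights. The Rényi-2 rate averages them with weights proportional to $\mathsf C_i^{-1/2}$. The first rate exceeds the second by $1/[2(e^t+1)]$, and $\mathsf C_1/\mathsf C_0=1+e^{-t}$. This gives Eq. (22).
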